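# Convergent All-Order Calculation of LIGO-like Compton Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Compton scattering of a graviton of frequency $\omega$ on a heavy, non-spinning mass $m$, which models an interferometer mirror. The classical amplitude is known to all post-Minkowskian orders as a formal series in $\epsilon=2Gm\omega$ and $\ln\epsilon$. We prove that this series, with its physical logarithms, converges geometrically to the exact amplitude at every non-zero angle when $Gm\omega<1/100$. We also prove a sharp criterion at any frequency: the radius of convergence is the smallest radius among the individual partial waves. From these estimates we obtain finite cross sections for a beam of width $w$. The total cross section is asymptotically $\pi w^2(1-\pi\epsilon/\sinh\pi\epsilon)$. The recoil cross section is $16\pi G^2m^2[\ln\omega w+\gamma/2-11/12+107\pi\epsilon/210+\dots]$, where the dots stand for a convergent series.

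*Keywords*: Gravitational waves, Effective field theory, Compton scattering

## 1. Introduction

Gravitational waves (GWs) have been detected with suspended mirrors since 2015 [1]. In effective field theory (EFT), a GW is a coherent state of gravitons and a mirror is a heavy particle. The elementary scattering process between the two is gravitational Compton scattering.

MacKay [2] proposed to describe a LIGO-like event in this way. He reported a finite tree-level cross section $\sigma=\pi b^2$, related $b$ to the mirror recoil, and left higher orders open. That calculation keeps only the two scalar-exchange diagrams. Both vanish if the polarization tensors are chosen orthogonal to the initial mirror momentum, so their sum is gauge dependent. With the contact and graviton-exchange diagrams restored, the heavy-target cross section is [3, 4]

$$\frac{d\sigma}{d\Omega}=G^2m^2\,\frac{\cos^8(\theta/2)+\sin^8(\theta/2)}{\sin^4(\theta/2)} .\tag{1}$$

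Its integral diverges in the forward direction, so a finite total cross section must refer to a finite beam.

Much more is now known about the amplitude. It has been computed from diagrams through the third [5] and then the fifth [6] post-Minkowskian (PM) order, and matched to black hole perturbation theory. Correia, Isabella and Wolz [7] gave an algorithm for every order. They showed that an ultraviolet logarithm appears at $O(G^7)$.

The closest work to ours is that of Brunello, Juliano and Meo [8]. They resummed the logarithm of the S matrix and evaluated it through 100PM. They also froze the logarithm of the frequency at its value on the fundamental quasinormal mode. From the singularities of the quadrupole and the growth of the computed coefficients, they inferred a finite radius of convergence for that series.

To our knowledge, convergence of the full amplitude has not been proved. A proof must control infinitely many partial waves at complex coupling. It must also treat the physical logarithm, which is unbounded in the low-frequency limit relevant to a mirror. Convergence is not automatic: a high-energy limit of the two-body PM series has zero radius of convergence [9].

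Less is known about the recoil. The partial-wave formula for radiation pressure goes back to Debye [10], and its analogue for scalar waves on a black hole is in [11]. For GWs, a transport cross section with a forward cone removed was evaluated numerically in [12].

### 1.1. Using the all-order amplitude to describe a LIGO-like target

We set $\hbar=c=1$, take $\omega/m\to0$, and write $\epsilon=2Gm\omega$. As in [7, 8], the tidal couplings of the structureless target are those of a Schwarzschild black hole. This choice does not affect the amplitude through $O(G^4)$. Let $\mathcal A$ denote either the helicity-preserving or the helicity-reversing amplitude.

**Result 1.** For $0<\epsilon<1/50$ and $0<\theta\le\pi$,

$$\omega\mathcal A=\sum_{n}\epsilon^n\mathcal A^{(n)}(\theta;\ln\epsilon),\qquad \big|\epsilon^n\mathcal A^{(n)}(\theta;\ln\epsilon)\big|\le\frac{C\,\eta^n}{(1-\cos\theta)^2}.\tag{2}$$

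Here $\mathcal A^{(n)}(\theta;L)$ is a polynomial of degree at most $n$ in $L$, the constant $C$ is absolute, and

$$\eta=50\epsilon\,\max\Big\{1,\ \ln\frac1{50\epsilon}\Big\}<1 .$$

**Result 2.** Replace $\epsilon$ by $z$ and $\ln\epsilon$ by a fixed $L\in\mathbb C$. Let $R_l(L)$ be the smaller of the radii of convergence in $z$ of the two partial waves of angular momentum $l$. Then $R_l(L)\to\infty$ as $l\to\infty$. Both amplitude series converge at all $\theta\ne0$ when $|z|<\min_lR_l(L)$. When $|z|>\min_lR_l(L)$, at least one of them diverges at some angle.

**Result 3.** For a circularly polarized Gaussian beam of width $w$, as $\omega w\to\infty$ and uniformly for $0<\epsilon\le1/100$,

$$\sigma_{\rm tot}=\pi w^2\Big[1-\frac{\pi\epsilon}{\sinh\pi\epsilon}+O\Big(\frac{\epsilon^2}{\omega w}\Big)\Big],\tag{3}$$

$$\sigma_{\rm rec}=16\pi G^2m^2\Big[\ln\omega w+\frac\gamma2-\frac{11}{12}+\frac{107\pi}{210}\,\epsilon+\sum_{n\ge2}\epsilon^nK_n(\ln\epsilon)+O\Big(\frac1{\omega w}\Big)\Big].\tag{4}$$

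These total and recoil cross sections are defined in Section 3.6. Here $\gamma$ is Euler's constant, the $K_n$ are polynomials, and the series converges for $\epsilon<1/50$.

Section 2 collects the known ingredients and explains how logarithms are handled. Section 3 proves the three results. Section 4 applies them to a mirror and states their limits, and Section 5 concludes.

## 2. Methods

### 2.1. Governing equations and amplitudes

For $l\ge2$ let

$$J=l(l+1),\qquad \lambda=l+\tfrac12,\qquad N=(l-1)l(l+1)(l+2).$$

Let $x$ be the areal radius divided by $2Gm$, and let $f=1-1/x$. A dot denotes $d/dx_*=f\,d/dx$. Odd-parity perturbations obey the Regge–Wheeler equation [13]

$$\ddot u+\Big[z^2-f\Big(\frac J{x^2}-\frac3{x^3}\Big)\Big]u=0,\tag{5}$$

with $z=\epsilon$ in the physical problem. We write $u$ for the ingoing solution, $u\propto(x-1)^{-iz}$ at the horizon.

In the variable $\rho=zx$, the solutions $u_\pm\sim e^{\pm i(\rho+z\ln2\rho)}$ are fixed by their decay as $\rho\to\pm i\infty$. They are holomorphic in $(\rho,z,\lambda)$ for $|\rho|>|z|$, $|\arg\rho|\le\pi/2$ [14]. The Wronskian $W[a,b]=f(a\,\partial_\rho b-b\,\partial_\rho a)$ is independent of $\rho$, and $W[u_+,u_-]=-2i$. The odd and even S matrices are [13, 4]

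$$S^o_l=(-1)^l\,\frac{W[u,u_-]}{W[u,u_+]},\qquad S^e_l=\frac{N+6iz}{N-6iz}\,S^o_l .\tag{6}$$

Other conventions differ by an $l$-independent phase, which cancels in cross sections.

With $p_l=(S^e_l+S^o_l)/2$ and $q_l=(S^e_l-S^o_l)/2$, the two amplitudes at $\theta\neq0$ are

$$\mathcal A_{\rm pres}=\frac1{2i\omega}\sum_l(2l+1)\,p_l\,d^l_{2,2}(\theta),\qquad \mathcal A_{\rm flip}=\frac1{2i\omega}\sum_l(2l+1)\,q_l\,d^l_{2,-2}(\theta).\tag{7}$$

The sums are taken as distributions on the sphere. The PM coefficients are obtained by expanding each partial wave and then summing over $l$, as in [7, 8].

The Wigner functions satisfy $|d^l_{2,\pm2}|\le1$ and

$$(2l+1)\cos\theta\;d^l_{2,\pm2}=a_{l+1}d^{l+1}_{2,\pm2}\pm\frac{4(2l+1)}{J}d^l_{2,\pm2}+a_l\,d^{l-1}_{2,\pm2},\qquad a_l=\frac{l^2-4}{l}.\tag{8}$$

Multiplying $\mathcal A_{\rm pres}$ by $1-\cos\theta$ therefore replaces $p$ by

$$(Dp)_l=\frac{a_l(p_l-p_{l-1})-a_{l+1}(p_{l+1}-p_l)}{2l+1}.\tag{9}$$

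For $\mathcal A_{\rm flip}$ the corresponding operator is $D+8/J$. This is the series reduction of [15].

We need two known expansions [16, 4, 8]. Absorption begins at high order, $1-|S^{e,o}_l|^2=O(\epsilon^{2l+2})$. The phases are given by $S^{e,o}_l=e^{i(\Phi_l\pm\Delta_l)}$, with $\Delta_l=\arctan(6\epsilon/N)$ and

$$\Phi_l=-\epsilon\,[1+\psi(l-1)+\psi(l+3)]+\pi e_l\,\epsilon^2+O(\epsilon^3),\qquad e_l=\frac{15J^2+13J+24}{2J(2l+1)(4J-3)} .\tag{10}$$

In particular $e_2=107/210$. These expansions enter only in Result 3.

### 2.2. Comments on the logarithms

Put $r_0=1/50$. Call $F(z,L)$ *admissible* if it is bounded and holomorphic on the bidisc

$$|z|<r_0,\qquad |L-\ln r_0|<1,$$

and its $n$th Taylor coefficient $F_n(L)$ in $z$ is a polynomial of degree at most $n$. Sums, products and uniform limits of admissible functions are admissible. So are quotients whose denominators stay away from zero.

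If $|F|\le C$, Cauchy's estimate gives $|F_n(L)|\le Cr_0^{-n}$ for $|L-\ln r_0|\le1$. The maximum principle for $F_n(L)/(L-\ln r_0)^n$ outside that disc then gives, for every $L$,

$$|F_n(L)|\le Cr_0^{-n}\max\{1,|L-\ln r_0|\}^n.$$

In particular,

$$|\epsilon^nF_n(\ln\epsilon)|\le C\eta^n\qquad(0<\epsilon<r_0).\tag{11}$$

One has $\eta<1$ because $e^{-t}\max\{1,t\}<1$ for $t>0$. Thus a bound on one bidisc controls the physical series at all smaller frequencies. If $F$ extends meromorphically to $|z|<r_0$, $L\in\mathbb C$, the identity theorem shows that this series sums to $F(\epsilon,\ln\epsilon)$.

## 3. Calculating the total amplitude

Sections 3.1–3.3 show that every partial wave is admissible. There we take $r=r_0$, $0<|z|\le r$ and $\rho_0=4r$. Section 3.4 treats large $l$ for arbitrary $r$.

### 3.1. Near zone

At $z=0$, Eq. (5) has the polynomial solution $x^3P^{(4,0)}_{l-2}(1-2x)$, where $P^{(4,0)}_{l-2}$ is a Jacobi polynomial. We normalize it as

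$$P(x)=\prod_{j=1}^{l+1}(x-x_j),\qquad 0\le x_j<1,$$

with three of the $x_j$ equal to zero. Setting $u=Ph$, $Y=\dot h/h$ and $\beta=\dot P/P$ gives

$$\frac{d}{dx_*}\big(P^2\dot h\big)=-z^2P^2h,\qquad \dot Y=-z^2-Y^2-2\beta Y .\tag{12}$$

*From the horizon to $x=2$.* Let $g=1-P(1)^2/P^2$, so that $0<g<1$ and $\dot g=2\beta(1-g)$. Convexity of $P^2$ gives $g\le2x\beta\le4\beta$ on $(1,2]$. The function $V=[Y+iz(1-g)]/g$ obeys

$$\dot V=-z^2(2-g)-gV^2+2iz(1-g)V-\frac{2\beta}{g}V .$$

At the horizon $2\beta/g\to1$ and $V\to-2z^2/(1-2iz)$, so initially $|V|<5|z|^2$. At any point where $|V|=5|z|^2$,

$$\frac{d|V|}{dx_*}\le|z|^2\Big(2+25|z|^2+10|z|-\frac52\Big)<0 .$$

Hence $|V|\le5|z|^2$ on $(1,2]$, and $h$ has no zero there. We normalize $h(2)=1$. Since $P(2)\ge8P(1)$,

$$|Y(2)|\le\frac{|z|}{64}+5|z|^2\le\frac{|z|}8 .\tag{13}$$

*Around the singular points.* Starting at $x=2$, follow three arcs counterclockwise:

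1. the circle $|x|=2$ to $x=-2$;
2. the circle $|x-1|=3$ to $x=4$;
3. the circle $|x|=4$ to $x=4i$.

We also use the complex-conjugate path, and allow either path to be left along an outward ray. Every point with $|x|\ge4$ and $|\arg x|\le5\pi/2$ is reached in this way. Along these paths the distance to each point of $[0,1]$ is non-decreasing. So $|P|$ is non-decreasing, for every $l$.

Let $\tau$ be arclength measured with $|dx_*|$. By Cauchy–Schwarz, the first two arcs have lengths at most $4\pi/\sqrt3$ and $\pi\sqrt{10}$. The third has length at most $8\pi/3$, and a ray out to $|x|=4$ at most $2+\ln3$. Thus $\tau\le26$ on reaching $|x|=4$. At $x=4e^{\pm2\pi i}$ we have $\tau\le17.2$, and at $x=4$ we have $\tau\le3.1$.

Integrating Eq. (12) gives

$$\dot h(x)=\frac{P(2)^2}{P(x)^2}\,Y(2)-z^2\int_2^x\frac{P(x')^2}{P(x)^2}\,h(x')\,dx'_* .\tag{14}$$

Both ratios have modulus at most one. Iteration, with Eq. (13), yields

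$$|h-1|\le\cosh|z|\tau-1+\tfrac18\sinh|z|\tau,\qquad |\dot h|\le|z|\big(\sinh|z|\tau+\tfrac18\cosh|z|\tau\big).\tag{15}$$

For all $l$, therefore,

$$|h-1|<0.21,\qquad|\dot h|<0.014\qquad(|x|=4,\ |\arg x|\le5\pi/2).\tag{16}$$

### 3.2. Separating the logarithm

The logarithms come from the monodromy of Eq. (5) around a circle $|x|>1$. Monodromy also underlies the methods of [16, 17]; here we need only a bound on its trace $T(z)$.

The monodromy matrix has determinant one, because the Wronskian is constant. The Cayley–Hamilton theorem gives

$$u(xe^{2\pi i})+u(xe^{-2\pi i})=T(z)\,u(x).\tag{17}$$

The trace is an entire function of $z^2$. Since $P$ is single valued, $T(0)=2$.

Equation (15) gives $|h(4e^{\pm2\pi i})-1|<0.104$ and $|h(4)-1|<0.01$. Hence $|T/2-1|<0.12$. We may then write $T=2\cos\mu$, where $\mu^2$ is holomorphic in $z$ and

$$\mu^2=O(z^2),\qquad|\mu|\le2\arcsin\sqrt{0.06}<\tfrac12 .\tag{18}$$

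Let $z=e^\zeta$, $s=(L-\zeta)/2\pi i$ and $c(s)=\sin(s\mu)/\sin\mu$. Define

$$U(\rho;z,L)=z^{l+1}\Big[c(1-s)\,u(\rho e^{-\zeta})+c(s)\,u(\rho e^{-\zeta-2\pi i})\Big].\tag{19}$$

This solves the radial equation in $\rho$ and is entire in $L$. At $L=\zeta$ it reduces to $z^{l+1}u$. It has three further properties.

*(i) $U$ is holomorphic in $z$, including at $z=0$.* Equation (17) and the identity $c(s+1)+c(s-1)=Tc(s)$ show that $U$ is unchanged by $\zeta\to\zeta+2\pi i$. So it is single valued, and we may take $-2\pi\le{\rm Im}\,\zeta\le0$. For $|\arg\rho|\le\pi/2$, both arguments of $u$ in Eq. (19) then satisfy $|\arg x|\le5\pi/2$.

As $z\to0$ at fixed $\rho$, the product $|z|\tau$ stays bounded. By Eq. (15), $z^{l+1}u$ stays bounded too. The weights are $O(|\ln|z||)$, so the singularity at $z=0$ is removable.

*(ii) The coefficient of $z^n$ in $U$ has degree at most $n$ in $L$.* With $k=\mu/2\pi$ one has $\partial_L^2U=k^2U$. Hence

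$$U=U_0\cosh kL+U_1\,\frac{\sinh kL}{k},$$

with $U_0,U_1$ holomorphic in $z$ and independent of $L$. Since $U(\rho;\epsilon,\ln\epsilon)$ is bounded as $\epsilon\to0$, the function $U_1$ vanishes at $z=0$. Together with $k^2=O(z^2)$, this proves the claim.

*(iii) $U$ grows outward at $|\rho|=\rho_0$.* Let $H=U/\prod_j(\rho-zx_j)$. Take $|z|=r_0$, $|\rho|=\rho_0$ and $|L-\ln r_0|\le1$. Then $|x|=4$ and

$$H=c(1-s)\,h(x)+c(s)\,h(xe^{-2\pi i}).$$

The point $s$ lies within $1/2\pi$ of $[0,1]$, so $|s|+|1-s|<1.32$. Equation (18) gives

$$|c(s)+c(1-s)-1|=\left|\frac{2\sin\frac{s\mu}2\,\sin\frac{(1-s)\mu}2}{\cos\frac\mu2}\right|\le\frac{\cosh0.33-1}{\cos0.25}<0.06,$$

$$|c(s)|+|c(1-s)|\le\frac{\sinh0.66}{\sin0.5}<1.5 .$$

Combining these with Eq. (16),

$$|H-1|<0.4,\qquad|\rho f\,\partial_\rho H|<0.1 .\tag{20}$$

Both quantities are holomorphic in $z$, so Eq. (20) holds throughout $|z|\le r_0$ by the maximum principle. There each ratio $(\rho-z)/(\rho-zx_j)$ lies within $1/4$ of one. Consequently $U\neq0$ and

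$${\rm Re}\,\frac{\rho f\,\partial_\rho U}{U}={\rm Re}\Big[\sum_{j=1}^{l+1}\frac{\rho-z}{\rho-zx_j}+\frac{\rho f\,\partial_\rho H}{H}\Big]\ge\frac94-\frac16>2 .\tag{21}$$

### 3.3. Far zone

Write $u_\pm(\rho)=e^{-\pi z/2}\,v(\mp i\rho;\mp iz)$. The function $v(y;\kappa)$ obeys

$$(fv')'=\Big[\frac1f+\frac{J-3\kappa/y}{y^2}\Big]v,\qquad f=1-\frac\kappa y,\qquad v\sim e^{-y}(2y)^{-\kappa}.\tag{22}$$

For real $y\ge\rho_0$, multiply by $\bar v$ and integrate:

$$-\bar vfv'\big|_{\rho_0}=\int_{\rho_0}^\infty\Big\{f|v'|^2+\Big[\frac1f+\frac{J-3\kappa/y}{y^2}\Big]|v|^2\Big\}\,dy .$$

Since $|\kappa/y|\le1/4$, every coefficient on the right has positive real part. Therefore $u_+(i\rho_0)\ne0$ and ${\rm Re}(\rho f\,\partial_\rho u_+/u_+)<0$ at $\rho=i\rho_0$. Comparison with Eq. (21) gives

$$|W[U,u_+]|\ge\frac2{\rho_0}\,|U(i\rho_0)\,u_+(i\rho_0)|>0 .\tag{23}$$

Define $S_l^{e,o}(z,L)$ by Eq. (6), with $u$ replaced by $U$. These functions are meromorphic for $|z|\le r_0$ and all $L$, and they equal the physical S matrices at $(\epsilon,\ln\epsilon)$. Properties (i) and (ii), Eq. (23) and $N\ge24$ show that **every $S^{e,o}_l$ is admissible**.

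### 3.4. High partial waves

Now let $r>0$ be arbitrary, with $\rho_0=4r$, and let $L$ range over a compact set. We show that for all sufficiently large $l$, the functions $S_l^{e,o}$ are holomorphic in $|z|\le r$ and

$$S^o_l=S_\infty(\lambda,z)+O(l^{-l}),\qquad S_\infty(\lambda,z)=e^{-iz}\lambda^{-2iz}\,[1+O(1/\lambda)] .\tag{24}$$

Here $S_\infty$ is holomorphic in $\lambda$, and its estimate holds for large $|\lambda|$ with $|\arg\lambda|\le1/10$. All estimates are uniform in $z$ and $L$.

*Near zone.* Put $x=1+\xi/J$. As $l\to\infty$, Eq. (5) tends to $(\xi\partial_\xi)^2u=(\xi-z^2)u$. The ingoing Frobenius solution $\xi^{-iz}(1+\dots)/\Gamma(1-2iz)$ is jointly holomorphic in $z$ and $1/J$. It therefore tends to $I_{-2iz}(2\sqrt\xi)$, while $P/P(1)$ tends to $I_0(2\sqrt\xi)$. For large $\xi$, both Bessel functions have

$$\xi\partial_\xi\ln I=\sqrt\xi-\tfrac14+O(\xi^{-1/2}),$$

uniformly for $|z|\le r$.

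Given $\delta\in(0,1)$, we can thus fix $\xi_0$ so that, for large $l$, $|Y|<\delta$ and $x\beta>(r^2+1)/\delta$ at $\xi=\xi_0$. The function $x\beta=\sum_j(x-1)/(x-x_j)$ is increasing. So whenever $|Y|=\delta$ between this point and $x=2$, Eq. (12) gives

$$\frac{d|Y|}{dx_*}\le r^2+\delta^2-2\beta\delta<0 .$$

Hence $Y(2)\to0$ uniformly, and we may again normalize $h(2)=1$.

Along the paths of Section 3.1, the distance to each point of $[1/3,2/3]$ increases strictly. The number of zeros of $P$ in that interval tends to infinity with $l$ [18, Theorem 6.1.1]. The kernel in Eq. (14) is therefore at most one in modulus, and it tends to zero uniformly when $x$ and $x'$ are separated by a fixed arclength.

It follows that $\dot h\to0$ and $h\to1$ on $|x|=4$, $|\arg x|\le5\pi/2$, and then that $\mu\to0$. Since $s$ is bounded on $|z|=r$, Eqs. (20), (21) and (23) hold for large $l$. The factor $N-6iz$ is also non-zero for large $l$. This proves holomorphy in $|z|\le r$.

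*Far zone.* Define

$$S_\infty=e^{i\pi(\lambda-1/2)}\,\frac{u_-(\rho_0)}{u_+(\rho_0)} .$$

The substitution $dt=dy/(y\sqrt f)$, $v=y^{1/2}f^{-1/4}\tilde v$ turns Eq. (22) into

$$\tilde v_{tt}=(Q+Q_1)\,\tilde v,\qquad Q=\lambda^2+\frac{y^2}f,\qquad Q_1=-\frac{\kappa}{16(y-\kappa)}-\frac{63\kappa}{16y}.$$

We use the Liouville–Green theorem [14, Chapter 6]. On a path along which ${\rm Re}\int\sqrt Q\,dt$ is monotone, the recessive solution equals $Q^{-1/4}e^{-\int\sqrt Q\,dt}$ with relative error at most $e^{\mathcal V}-1$, where

$$\mathcal V=\int\big|Q^{-1/4}(Q^{-1/4})_{tt}-Q_1Q^{-1/2}\big|\,|dt| .$$

Our paths are the half-line $y\ge\rho_0$ and the spirals $y=\rho_0\exp[\sigma\pm i\pi(1-\sigma)/2]$, $0\le\sigma\le1$, which join $\pm i\rho_0$ to it. On the spirals, the argument of $\sqrt Q\,dt/d\sigma$ is at most $\arctan(\pi/2)+0.1+0.13+o(1)<\pi/2$ in modulus. The half-line also satisfies the monotonicity condition.

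On these paths $|Q|\asymp(|\lambda|+|y|)^2$, both $Q_t$ and $Q_{tt}$ are $O(|y|^2)$, and $Q_1=O(1/|y|)$. Hence $\mathcal V=O(1/|\lambda|)$ and

$$v=y^{1/2}(fQ)^{-1/4}e^{-\Xi}\,[1+O(1/\lambda)],\qquad \Xi'=\frac{\lambda}{y\sqrt f}+E,\qquad E=\frac{\sqrt Q-\lambda}{y\sqrt f},\tag{25}$$

where $\Xi-y-\kappa\ln2y\to0$ at infinity.

We need the ratio of $v$ at $(i\rho_0,\kappa)$ and at $(-i\rho_0,-\kappa)$, with $\kappa=iz$. The values of $f$ and $Q$ agree at these two points. The term $\lambda/(y\sqrt f)$ contributes exactly $i\pi\lambda$ to the difference of the two values of $\Xi$.

For $|\kappa|\le|y|/4$, the function $E$ is holomorphic in $\kappa$ and is $O\big(|y|/(|\lambda|+|y|)\big)$. The spirals therefore contribute $O(1/\lambda)$. On the half-line, with $\mathcal R=\sqrt{\lambda^2+y^2}$,

$$E(y,\kappa)-E(y,-\kappa)=\kappa\Big[\frac1{\mathcal R}+\frac{\mathcal R-\lambda}{y^2}\Big]+O\Big(\frac1{\lambda y^2}\Big).$$

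The bracket has antiderivative $2\,{\rm arcsinh}(y/\lambda)-(\mathcal R-\lambda)/y$. Thus

$$\Xi(i\rho_0,\kappa)-\Xi(-i\rho_0,-\kappa)=i\pi\lambda+2\kappa\ln\lambda+\kappa+O(1/\lambda).$$

The prefactor $y^{1/2}$ supplies $e^{i\pi/2}$, and the second part of Eq. (24) follows.

For real $\lambda$, Eq. (25) also shows that $\ln|u_+|=\lambda\ln\lambda+O(\lambda)$ at both $\rho_0$ and $i\rho_0$. The Wronskian relation $W[u_+,u_-]=-2i$ gives

$$|S^o_l-S_\infty|=\frac{2\,|U(\rho_0)|}{|u_+(\rho_0)\,W[U,u_+]|} .$$

By Eq. (20), $|U(\rho_0)/U(i\rho_0)|\le\frac73(5/3)^{l+1}$. Equation (23) then bounds the right side by $e^{-2\lambda\ln\lambda+O(\lambda)}$. This completes the proof of Eq. (24).

### 3.5. Total amplitude

Cauchy's estimate on discs of radius proportional to $\lambda$ gives $\partial_\lambda^jS_\infty=O(\lambda^{2r-j})$. The same bound holds after multiplication by the parity factor in Eq. (6). Each application of $D$ therefore gains two powers of $l$:

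$$(D^jp)_l=O(l^{2r-2j}),\qquad \big((D+8/J)^jq\big)_l=O(l^{2r-2j}).\tag{26}$$

For $r=r_0$ and $j=2$, the partial-wave sums for $(1-\cos\theta)^2\,\omega\mathcal A$ converge uniformly on the bidisc and in $\theta$. Every term is admissible, so the sums are admissible with a bound independent of $\theta$. Equation (11) gives Eq. (2). Absolute convergence allows the sums over $n$ and $l$ to be exchanged, so the series equals the physical amplitude. This proves Result 1.

For Result 2, fix $L$ and any $r$, and take $j>r+1$. By Section 3.4 there is an $l_0$ such that $R_l(L)\ge r$ for $l\ge l_0$. By Eq. (26), these partial waves together contribute a function holomorphic in $|z|<r$ at every $\theta\ne0$. Inside that disc, convergence is thus decided by the finite sum over $l<l_0$.

This finite sum converges if $|z|<\min_lR_l(L)$. Conversely, suppose that both amplitude series converge at some $z$ in the disc for every $\theta\neq0$. The Wigner functions are linearly independent, so the series of each $p_l$ and $q_l$ converges at $z$. Hence $|z|\le\min_lR_l(L)$. Since $r$ was arbitrary, Result 2 follows.

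### 3.6. Cross sections

Multiply the incident partial waves of a circularly polarized plane wave of intensity $I_0$ by

$$\chi_l=e^{-\lambda^2/2\Lambda^2},\qquad\Lambda=\omega w .$$

For $\Lambda\gg1$ this is a beam with Gaussian profile $I_0e^{-b^2/w^2}$. Its power is $I_0A$, where

$$A=\frac\pi{\omega^2}\sum_l(2l+1)\chi_l^2=\pi w^2\,[1+O(1/\Lambda)].$$

We continue complex conjugates by $\bar F(z,L)=\overline{F(\bar z,\bar L)}$, and real parts by ${\rm Re}\,F=(F+\bar F)/2$. Both operations preserve admissibility.

*Total cross section.* Let $I_0\sigma_{\rm tot}$ be the power that leaves the incident mode, by scattering or absorption. Then

$$\sigma_{\rm tot}=A\,\big(1-\langle p\rangle\langle\bar p\rangle\big),\qquad\langle p\rangle=\frac{\sum_l(2l+1)\chi_l^2\,p_l}{\sum_l(2l+1)\chi_l^2}.$$

Equation (24) turns the average into a Riemann sum for a function of bounded variation:

$$e^{iz}\Lambda^{2iz}\langle p\rangle=\int_0^\infty2y^{1-2iz}e^{-y^2}dy+O(1/\Lambda)=\Gamma(1-iz)+O(1/\Lambda).$$

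Hence $\langle p\rangle\langle\bar p\rangle=\pi z/\sinh\pi z+O(1/\Lambda)$ on the bidisc.

The error is admissible. By Eq. (10), its $z^0$ and $z^1$ coefficients vanish and its $z^2$ coefficient is independent of $L$. For $\epsilon\le1/100$ we have $\eta\le1/2$ and $\eta^3=O(\epsilon^2)$. Equation (11) therefore bounds the physical error by $O(\epsilon^2/\Lambda)$. This proves Eq. (3).

*Recoil cross section.* Let $I_0\sigma_{\rm rec}$ be the force along the beam, defined as the incoming minus the outgoing momentum flux. Equation (8) and orthogonality give the spin-two form of Debye's formula [10]:

$$\sigma_{\rm rec}=\frac\pi{\omega^2}\sum_l\big(\chi_l^2X_l+\chi_l\chi_{l+1}X_l'\big),\tag{27}$$

$$X_l=\frac{4(2l+1)}J\big(1-{\rm Re}\,S^e_l\bar S^o_l\big),\qquad X'_l=a_{l+1}\sum_{\alpha=e,o}\big(1-{\rm Re}\,S^\alpha_{l+1}\bar S^\alpha_l\big).$$

For real $z$ and $\lambda$, $u_-$ is the conjugate of $u_+$, so $S_\infty\bar S_\infty=1$ identically. Equation (24) and Cauchy's estimate give

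$$\frac{S_\infty(\lambda+1,z)}{S_\infty(\lambda,z)}=\exp\Big[-\frac{2iz}{l}+O(l^{-2})\Big].$$

Thus $X_l+X'_l=4z^2/l+O(l^{-2})$ and $X_l=O(l^{-2})$, uniformly on the bidisc. The function

$$4z^2\mathcal K(z,L)=\lim_{n\to\infty}\Big[\sum_{l=2}^n(X_l+X'_l)-4z^2\ln n\Big]\tag{28}$$

is therefore admissible, and its physical series converges for $\epsilon<1/50$.

Using $\sum_{l\ge1}e^{-l^2/\Lambda^2}/l=\ln\Lambda+\gamma/2+O(1/\Lambda)$ in Eq. (27), we obtain

$$\sigma_{\rm rec}=16\pi G^2m^2\Big[\ln\Lambda-\frac\gamma2+\mathcal K(\epsilon,\ln\epsilon)+O(1/\Lambda)\Big].\tag{29}$$

The error is uniform for $\epsilon\le1/100$, by the argument used for $\sigma_{\rm tot}$.

It remains to find the first two coefficients of $\mathcal K$. Equation (10) gives

$$\Phi_{l+1}-\Phi_l=-\frac{2\epsilon}{a_{l+1}}+\pi\epsilon^2(e_{l+1}-e_l)+O(\epsilon^3).$$

Through order $\epsilon^3$, therefore,

$$X_l+X'_l=\frac{4\epsilon^2}{a_{l+1}}-4\pi\epsilon^3(e_{l+1}-e_l)+\Big[a_{l+1}(\Delta_{l+1}-\Delta_l)^2+\frac{8(2l+1)}J\Delta_l^2\Big].$$

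The three terms are summed as follows.

- Since $2/a_{l+1}=1/(l-1)+1/(l+3)$, the first gives $4\epsilon^2(\ln n+\gamma-25/24)$ as $n\to\infty$.
- The second telescopes to $4\pi e_2\epsilon^3$. Only the quadrupole survives.
- The third sums to $\sum_l(2l+1)\Delta_l\,[(D+8/J)\Delta]_l$. At leading order $\sum_l(2l+1)\Delta_l\,d^l_{2,-2}=\epsilon\sin^2(\theta/2)$, which is the tree-level helicity-reversing amplitude [4]. Parseval's identity gives $\frac{\epsilon^2}2\int_{-1}^1(1-\cos\theta)\sin^4(\theta/2)\,d\cos\theta=\epsilon^2/2$.

Hence

$$\mathcal K=\gamma-\frac{11}{12}+\frac{107\pi}{210}\,\epsilon+\dots$$

Inserting this in Eq. (29) gives Eq. (4) and completes Result 3.

## 4. Discussion

### 4.1. Impact parameters and mirror recoil

The only part of Eq. (1) that is integrable for a plane wave is the helicity-reversing part. It gives $\sigma_{\rm flip}=4\pi G^2m^2/3$. The known parity relation in Eq. (6) extends it to all orders:

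$$\sigma_{\rm flip}=144\pi G^2m^2\sum_{l\ge2}\frac{(2l+1)\,|S^o_l|^2}{N^2+36\epsilon^2}.$$

Since $|S_l^o|\le1$, the tree-level value is an upper bound at every frequency.

For $m=40$ kg and a 100 Hz wave, $\epsilon\approx1.2\times10^{-31}$ and $\eta\approx4\times10^{-28}$. Defining impact parameters by $\sigma=\pi b^2$, the leading terms are:

| Process | Impact parameter | Value for $w=10^{25}$ m |
|---|---|---|
| Removal from the incident mode | $\pi\epsilon w/\sqrt6$ | $2\times10^{-6}$ m |
| Recoil | $4Gm\sqrt{\ln\omega w+\gamma/2-11/12}$ | $8\times10^{-25}$ m |
| Helicity reversal | $2Gm/\sqrt3$ | $3\times10^{-26}$ m |

The width here is a typical source distance. An astrophysical wave is not a Gaussian beam, so the first two entries are illustrative.

The scattering is linear in the wave. In a coherent state, the force therefore grows with the occupation number while the cross sections do not change. At strain $10^{-21}$ the intensity is about $3\times10^{-3}\ {\rm W\,m^{-2}}$, and Eq. (4) gives a force of about $2\times10^{-59}$ N. This force is quadratic in the strain. The arm-length change $\Delta L\sim10^{-18}$ m is linear in the strain, so it cannot be identified with Compton recoil as proposed in [2].

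### 4.2. On the range of validity

The threshold $1/50$ is not optimal, and we have not evaluated the constant $C$. Reference [8] finds that the high-order coefficients are governed by a quadrupole branch point somewhat below $|\epsilon|\approx0.77$. Result 2 shows that the infinite partial-wave sum adds no obstruction of its own. The physical series converges when $\epsilon<\min_lR_l(\ln\epsilon)$ and fails at some angle when the reverse strict inequality holds. We have not determined the numerical frequency at which this change occurs.

Our target is the free, structureless mass of [2]. A real mirror has a shape, elastic modes and a suspension. Its finite-size effects are expected to exceed the PM corrections, and they are not included. Quantum corrections, which for this mirror begin with $\hbar\omega/mc^2\sim10^{-50}$, are also omitted.

## 5. Concluding Statements

The PM series for graviton Compton scattering on a heavy non-spinning mass converges to the exact classical amplitude for $Gm\omega<1/100$. This holds with the physical logarithms and at every non-zero angle. At any frequency, convergence is decided by finitely many partial waves.

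The same estimates replace the tree-level cross section of [2] by gauge-invariant total and recoil cross sections that are valid to all orders in $G$. The optimal frequency threshold and the extension to spinning targets remain open.

## Statement Declarations

**Data access.** This work is analytic. It involves no simulations and produces no data.
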